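\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\epsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FT}{\mathcal{FT}}
\newenvironment{pf}[1][proof]{\par\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Realizing Vassiliev Invariants by Braided\\[2mm]
Deformations of Symmetric Categories}

\bigskip
Claude. Autonomous unpublished manuscript
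\end{center}

\section{Introduction}

The aim of this paper is to decide when Yetter's theorem on deformations and
Vassiliev invariants has a converse. Let $\cC$ be a rigid symmetric monoidal
category, linear over a field $K$, with $\End(I)=K$. An object $X$ in an
$n^{th}$ order tortile deformation of $\cC$ gives an invariant of framed links
\[ V_X=v_0+v_1\e+\dots+v_n\e^n . \]
Yetter \cite[Theorems 5.1 and 5.2]{Y} proved that $V_X$ is multiplicative under
separated union and that each $v_k$ is a Vassiliev invariant of type $\le k$.
Call an invariant with these two properties {\em admissible}. At the end of
\cite{Y} he asked which Vassiliev invariants are obtained in this way.

Our main theorem says that {\em the invariants $V_X$ are exactly the admissible
ones if and only if $K$ has characteristic $0$ or characteristic $p\ge n+2$}.
In that range $\cC$ can be taken to have finite dimensional hom-spaces, and in
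characteristic $0$ the converse also holds for formal series. The failure
outside the range is explicit: for odd $p$, the coefficient of degree $p-1$ of
the Conway polynomial of knots, reduced mod $p$, is never a $v_{p-1}$.

Two further theorems show how the answer depends on the setting. In Yetter's
deformations only the structure maps vary. If composition and the tensor
product of maps may vary too, then every admissible invariant is realized, over
every field and to every order. If instead $\cC$ is required to be abelian,
then the converse fails even in characteristic $0$, for all $n\ge17$.

The closest earlier results in the positive direction concern the Kontsevich
integral \cite{Kon,BN,LM}. Using Drinfeld's associators \cite{Dr}, Cartier
\cite{Car} and Kassel and Turaev \cite{KT} obtained it from a deformation of the
category of chord diagrams in characteristic $0$; see also \cite{Ybook} for
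Vassiliev theory viewed as a deformation theory. In that category $\End(I)$ is
the whole algebra of closed chord diagrams. Specializing it to $K$ yields the
so-called canonical series, in which each $v_k$ is determined by its weight
system. To reach all admissible invariants we must also produce arbitrary terms
of lower type, down to a deformation of the dimension of $X$, while leaving
composition fixed. In characteristic $p$ we use the bounds on denominators of
associators due to Alekseev, Podkopaeva and \v{S}evera \cite{APS}, which followed
work of Le \cite{Le}. It is known that associators acquire a denominator $p$ in
degree $p-1$. That excludes one construction, whereas our obstruction applies
to every deformation in Yetter's sense. Our theorem over arbitrary fields uses
no associator. In the negative direction, Vogel \cite{Vog} showed that Lie
superalgebras do not account for all weight systems (see also Lieberum
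\cite{Lie}). Our result on abelian categories rests on his diagram and his zero
divisor, and dispenses with the Lie algebra.

Sections 2 to 4 contain the constructions and Section 5 the obstructions. The
three theorems are stated and proved in Section 6.

\section{Structural and Flat Deformations of Symmetric Categories}

Fix a field $K$ and an order $0\le n\le\infty$. Put $R=K[\e]/(\e^{n+1})$ for
finite $n$ and $R=K[[\e]]$ for $n=\infty$. For a $K$-vector space $M$ we write
$M_R$ for $M\otimes_KR$ in the first case and for $M[[\e]]$ in the second.

By a {\em base category} we mean a $K$-linear rigid symmetric monoidal category
with $\End(I)=K$, regarded as tortile (ribbon) with twist $\theta=1$. As in
\cite[Theorem 5.1]{Y}, it is not assumed abelian. It is {\em hom-finite} if its
hom-spaces are finite dimensional.

\begin{defin}
A {\em flat deformation} of order $n$ of a base category $\cC$ is an $R$-linear
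tortile category $\cD$ whose hom-modules are isomorphic to modules $M_R$, and
whose reduction mod $\e$ is the tortile category $\cC$. It is a
{\em structural deformation} if $\Hom_\cD(A,B)=\Hom_\cC(A,B)_R$, with
composition and tensor product of maps extended from $\cC$ by bilinearity (and
continuity). It is {\em symmetric} if its braiding is a symmetry and $\theta=1$.
\end{defin}

The structural deformations are the tortile deformations of \cite{Y}.
Deformations of the flat kind are used, for example, in \cite{SS}. By Shum's
theorem \cite{Shum}, an object $X$ of either kind of deformation gives a tortile
functor from the category $\FT$ of framed oriented tangles. Its restriction to
links is the $R$-valued invariant $V_X$.

Given two structural deformations, let $\cD\boxtimes\cD'$ be the additive
envelope of the category whose objects are pairs $A\boxtimes A'$ and whose
hom-modules are the tensor products over $R$ of those of the factors. One factor
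will always be hom-finite, so no completion is needed. The result is again a
structural deformation.

Our first task is to give an object an arbitrary dimension $\delta\in R$ in a
structural deformation. Let $\cB(\delta)$ be the oriented Brauer category over
$R$. Its objects are words in $+$ and $-$. Its hom-modules are free on oriented
matchings, called {\em diagrams}, and a loop formed in a composition is replaced
by $\delta$. An arc with both ends in the source is a {\em cap}, and one with
both ends in the target is a {\em cup}. Diagrams with neither are the
sign-preserving bijections. A composite $gf$ retains the caps of $f$ and the
cups of $g$. Deligne \cite[Th\'eor\`eme 10.5]{Del} proved that over $\mathbb C$,
for $\delta\notin\ZZ$, the additive idempotent completion of this category is
semisimple.

Composition in $\cB(\delta)$ involves $\delta$, so we must present the category
differently. The next lemma is known over fields (cf.\ \cite{CDDM,Bru}); we need
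it over $R$.

\begin{lemma}\label{traceless}
Suppose that $\delta-i$ is a unit of $R$ for every integer $i$. Then for each
word $A$, the ideal $J_A\subset\End(A)$ spanned by the diagrams with a cap has
an identity element.
\end{lemma}

\begin{pf}
Filter $J_A$ by the number of caps. A ring has an identity if an ideal and the
corresponding quotient both do, so it suffices to treat the layer with exactly
$k$ caps. Let $B$ be a word with $k$ fewer letters of each sign than $A$, and
$S_B$ its group of sign-preserving permutations. This group acts freely on the
diagrams $B\to A$ without caps. Choose orbit representatives $u_1,\dots,u_N$,
with mirror images $l_1,\dots,l_N$. Define $G_{ij}\in R[S_B]$ to be $l_iu_j$ if
this is a multiple of a bijection, and $0$ otherwise. The layer has basis
$u_isl_j$, $s\in S_B$, and is the ring of $N\times N$ matrices over $R[S_B]$
with product $M*M'=MGM'$. We must show that $G$ is invertible.

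Treat $\delta$ as an indeterminate. In the regular representation of $S_B$, the
matrix $G$ has diagonal entries $\delta^k$ and other entries of lower degree.
Its determinant is therefore monic in $\ZZ[\delta]$. At a complex root there is
a nonzero combination $x:B\to A$ of diagrams without caps such that $yx\in J_B$
for all $y:A\to B$. If the root were not an integer, semisimplicity would give
$x=xyx$ for some $y$, and $x$ would be a combination of diagrams with caps. So
all the roots are integers, and the determinant is a product of factors
$\delta-i$. It is thus a unit in $R$.
\end{pf}

\begin{propo}\label{dimension}
Suppose ${\rm char}\,K\ne2$. For every $\delta\in R$ there is a symmetric
structural deformation of a hom-finite base category with an object $Y$ of
dimension $\delta$.
\end{propo}

\begin{pf}
Suppose first that every $\delta-i$ is a unit. Let $e_A$ be the identity of
$J_A$, put $\pi_A=1-e_A$, and let $T_A$ be the image of $\pi_A$ in the additive
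idempotent completion of $\cB(\delta)$. Since $e_A$ is unique, the $\pi_A$
commute with bijections and are preserved by duality, so $T_A^*=T_{A^*}$. If a
diagram $f$ with source $A$ has a cap, then $f=\delta^{-1}fe$, where $e\in J_A$
has that cap and the matching cup. Hence $f\pi_A=0$. Dually, $\pi_Af=0$ for a
diagram $f$ with target $A$ and a cup. As $e_A$ factors through a sum of shorter
words, induction shows that each word is a summand of a sum of objects $T_C$.

The module $\Hom(AB,T_C)$ has as a basis the $\pi_Cf$ with $f$ a diagram without
cups. Indeed $\pi_C$ kills the diagrams with cups, and changes the others by
combinations of diagrams with cups. In the same way $\pi_A\otimes\pi_B$ kills
the basis elements with a cap inside $A$ or inside $B$, and changes the others
by combinations of these. So $\Hom(T_A\otimes T_B,T_C)$ has as a basis the
$\pi_Cf(\pi_A\otimes\pi_B)$ in which $f$ has no cups and all its caps join $A$
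to $B$. Taking $B$ empty, we see that $\Hom(T_A,T_C)$ is free on the bijections
$A\to C$.

Let $m$ range over the partial matchings of letters of $A$ with letters of $B$
of the opposite sign. Capping along $m$ and then projecting gives a map
\begin{equation}\label{fusion}
T_A\otimes T_B\longrightarrow\bigoplus_m T_{AB\setminus m}.
\end{equation}
On applying $\Hom(-,T_C)$ it carries a basis to a basis, for every $C$. It is
therefore an isomorphism, and it is natural for bijections of $A$ and of $B$.

Let $\mathcal P$ be the additive envelope of the $K$-linearized groupoid of
words and sign-preserving bijections. We have shown that the finite sums of
objects $T_A$ form the category $\mathcal P_R$. The right side of (\ref{fusion})
is a bifunctor defined already on $\mathcal P$. Transport the rigid symmetric
structure along (\ref{fusion}). The result $\cS(\delta)$ is a structural
deformation of its own reduction mod $\e$, and $T_+$ has dimension $\delta$.

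It remains to treat the case in which the constant term of $\delta$ lies in the
image of $\ZZ$. If $K$ has an element $a$ outside that image, take
\[ \cS(\delta/2+a)\boxtimes\cS(\delta/2-a),\qquad
   Y=(T_+\boxtimes I)\oplus(I\boxtimes T_+). \]
Otherwise $K=\FF_p$. Form the same category over $\FF_{p^2}$, with $a\ne0$ and
$a^p=-a$. Conjugating coefficients (fixing $\e$) and exchanging the factors is a
semilinear symmetric monoidal involution, whose comparison maps only reorder
direct summands. Exchange of the two summands gives descent data on $Y$ and
$Y^*$, compatible with the duality maps. Every tensor word in $Y$ and $Y^*$ thus
has a descent datum not involving $\e$. Keep these words as objects, and keep the
maps which respect the descent data. By naturality these include the structure
maps. Galois descent, applied to each coefficient of $\e$, shows that we obtain
a structural deformation of a hom-finite base category over $\FF_p$.
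\end{pf}

\section{Vassiliev Invariants of Framed Links and their Cumulants}

All links and tangles are framed and oriented. As in \cite{Gor} and
\cite[Section 4]{Y}, a singular tangle may have degeneracies of two kinds. A
double point stands for the positive crossing minus the negative one. A framing
degeneracy stands for the difference of two adjacent framings, that is, for
$\theta-1$. (The difference $\theta-\theta^{-1}$ written in the proof of
\cite[Theorem 5.1]{Y} is a curl with a double point.)

In the linear span of the tangles $a\to b$, let $F^j$ be the span of the singular
tangles with $j$ degeneracies. Composition and tensor product take
$F^i\times F^j$ into $F^{i+j}$. An invariant has {\em type $\le j$} if it kills
$F^{j+1}$. The {\em pattern} of a singular tangle is its abstract oriented
$1$-manifold, with its boundary points labelled, a chord for each double point
and a mark for each framing degeneracy. We use the standard fact that singular
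tangles with the same pattern differ by changes of crossings and framings. If
they have $j$ degeneracies, they are therefore congruent mod $F^{j+1}$.

\begin{defin}
An $R$-valued link invariant $V=\sum v_k\e^k$ is {\em admissible} if
$V(\emptyset)=1$, $V(L\amalg L')=V(L)V(L')$ for all separated unions, and each
$v_k$ has type $\le k$.
\end{defin}

The last condition says that $V(F^j)\subset\e^jR$ for all $j$.

For a set $B$ of components of $L$, let $L_B$ be the sublink they form. If
$V(\emptyset)=1$, there is a unique invariant $u$ of nonempty links with
\begin{equation}\label{exp}
V(L)=\sum_P\ \prod_{B\in P}u(L_B),
\end{equation}
where $P$ runs over the partitions of the set of components of $L$. This is the
usual relation between moments and cumulants, and solving it for $u$ requires no
division. We call $u$ the {\em cumulant} of $V$ and write $V=\exp u$. A link is
{\em split} if it is a separated union of two nonempty links.

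\begin{lemma}\label{cumulant}
Let $u=\sum u_k\e^k$. Then $\exp u$ is admissible if and only if each $u_k$ has
type $\le k$ and vanishes on split links.
\end{lemma}

\begin{pf}
Put $V=\exp u$. If $u$ vanishes on the split links with fewer components than
the split link $L\amalg L'$, then (\ref{exp}) reads
$V(L\amalg L')=u(L\amalg L')+V(L)V(L')$. By induction, $V$ is multiplicative if
and only if $u$ vanishes on split links.

Now let $L$ have $j$ degeneracies, and take the alternating sum of (\ref{exp})
over its resolutions. If a double point joins two blocks of $P$, the term of $P$
does not depend on how that point is resolved, and so it cancels. Otherwise each
degeneracy belongs to one block, and the term sums to $\prod_Bu(L_B)$, where the
singular links $L_B$ have $j$ degeneracies in total. The partition with one block
contributes $u(L)$. Induction on the number of components now shows that
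$V(F^j)\subset\e^jR$ for all $j$ if and only if $u(F^j)\subset\e^jR$ for all $j$.
\end{pf}

For tangles $T:a\to b$ and $T':b\to a$, let $T\cdot T'$ be the closure of their
composite. A function of $(T,T')$ has {\em finite rank} if it is a finite sum of
products $f(T)g(T')$.

\begin{lemma}\label{rank}
Let $n$ be finite, and let $u$ be a $K[\e]$-valued invariant of type $\le n$
which vanishes on split links. Put $V=\exp u$. Then for all $a$ and $b$ the
function $V(T\cdot T')$ has finite rank.
\end{lemma}

\begin{pf}
First, $u$ vanishes on singular links with more than $n+1$ components. We use
downward induction on the number $j$ of degeneracies, the case $j>n$ being
clear. For $j\le n$, the value of $u$ depends only on the pattern, by the
inductive hypothesis. There are too few chords to connect all the components, so
the pattern is that of a split singular link, and the value is $0$.

For fixed $U'$, the function $U\mapsto u(U\cdot U')$ therefore kills $F^{n+1}$
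and all tangles with more than $n+1$ closed components. For a given boundary,
the quotient by these is finite dimensional, since only finitely many patterns
remain. Hence $u(U\cdot U')$ has finite rank.

The arcs of $T$ and of $T'$ match the boundary points in only finitely many ways,
so we may fix both matchings. This fixes the set $M$ of components of
$T\cdot T'$ which pass through boundary points. In a nonzero term of (\ref{exp}),
a block disjoint from $M$ lies entirely in $T$ or entirely in $T'$, since
otherwise it is split. Grouping the terms by the partition
$\{Q_1,\dots,Q_r\}$ induced on $M$, we get
\[ V(T\cdot T')=\sum_{\{Q_i\}}\ \sum_{(S_i)}\ \sum_{(S'_i)}
 V(T_{S_0})\,V(T'_{S'_0})\prod_{i=1}^r
 u\bigl(T_{Q_i\cup S_i}\cdot T'_{Q_i\cup S'_i}\bigr). \]
Here $(S_0,\dots,S_r)$ runs over the decompositions of the set of closed
components of $T$ into possibly empty parts, and $(S'_0,\dots,S'_r)$ does the
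same for $T'$. For each factor $u$ substitute a finite rank expression, which
depends only on $Q_i$. On expanding, the sum over $(S_i)$ involves only $T$ and
the sum over $(S'_i)$ only $T'$. The remaining indices range over a finite set
independent of $T$ and $T'$.
\end{pf}

\section{Infinitesimal Braidings and Associators}

An {\em infinitesimal braiding} on a linear symmetric monoidal category, with
symmetry $\tau$, is a natural endomorphism $t_{A,B}$ of $A\otimes B$ such that
$\tau t_{A,B}=t_{B,A}\tau$ and $t_{A,B\otimes C}=t_{12}+t_{13}$. Let $\cA$ be the
category of chord diagrams on oriented $1$-manifolds modulo the four-term
relation, graded by the number of chords. It is the free linear rigid symmetric
category with infinitesimal braiding on one object \cite{Car,KT}. An object $X$
of any such category thus determines a symmetric monoidal functor $W_X$ from
$\cA$ which preserves $t$.

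In this section $n\ge1$, and $K$ has characteristic $0$ or $p\ge n+2$. We put
$\Bbbk=\QQ$ or $\Bbbk=\ZZ_{(p)}$ accordingly. Let $\cA_{\le n}$ be the quotient
of $\cA$, taken over $\Bbbk$, by the diagrams of degree $>n$; for $n=\infty$ it
is the completion. We recall the construction of Drinfeld and Cartier, checking
that it is defined over $\Bbbk$. The input is the following consequence of the
estimate in \cite{APS}.

\begin{thm}[Alekseev, Podkopaeva, \v{S}evera]
There is a Drinfeld associator $\Phi\in\QQ\langle\langle x,y\rangle\rangle$ in
whose part of degree $j$ the denominators are divisible only by primes
$\le j+1$.
\end{thm}

Through degree $n$, then, $\Phi$ and $e^{x/2}$ have coefficients in $\Bbbk$. The
pentagon and hexagon equations hold over $\Bbbk$ through that degree, because the
algebras of horizontal chord diagrams in which they are written are free over
$\ZZ$, with the combed diagrams as a basis (cf.\ \cite{BNbraid}).

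Let $\cS$ be either $\cA_{\le n}$ or a symmetric structural deformation with an
infinitesimal braiding divisible by $\e$. Let $\gamma_A$ be half the partial
trace of $\tau t_{A,A}$. It is natural and self-dual, and satisfies
$\gamma_{A\otimes B}=\gamma_A\otimes1+1\otimes\gamma_B+t_{A,B}$. Keep composition
and tensor product, and take as the new associativity, braiding and twist
\[ \alpha\,\Phi(t_{12},t_{23}),\qquad \tau e^{t/2},\qquad e^{\gamma}. \]
For finite $n$, terms of degree $>n$ in $t$ vanish, so these formulas make sense
and define a balanced braided category $\cS^\Phi$. The zigzag composites of the
old duality maps are the identity plus terms of positive degree, and so are
invertible. We may therefore keep the evaluations and correct the coevaluations.
The twist is then self-dual, and $\cS^\Phi$ is tortile.

The generating object of $\cA_{\le n}^\Phi$ gives a link invariant $Z$, the
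truncated Kontsevich integral. The construction is functorial, so for an object
$X$ of $\cS^\Phi$ we have
\begin{equation}\label{WZ}
V_X=W_X\circ Z .
\end{equation}
The same formulas give a homomorphism $Z$ from the braid group algebra
$\Bbbk[B_m]$ to $H_m\rtimes S_m$, where $H_m$ is the algebra of horizontal chord
diagrams on $m$ strands modulo degree $>n$. Let $\mathfrak a\subset\Bbbk[B_m]$ be
the ideal generated by the $\sigma_i-\sigma_i^{-1}$. Kontsevich's argument gives
the following.

\begin{lemma}\label{Ziso}
For finite $n$, the map $Z$ induces isomorphisms of filtered algebras
\[ \Bbbk[\mbox{\rm links}]/F^{n+1}\cong\End_{\cA_{\le n}}(I),\qquad
   \Bbbk[B_m]/\mathfrak a^{n+1}\cong H_m\rtimes S_m . \]
The second respects the decompositions by underlying permutation.
\end{lemma}

\begin{pf}
Since $\theta-1\equiv\frac12(\theta-\theta^{-1})$ mod $F^2$, the quotient
$F^j/F^{j+1}$ is spanned by singular links having only double points. Their
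classes depend only on their chord diagrams and satisfy the four-term relation.
So the degree $j$ part of $\End_\cA(I)$ maps onto $F^j/F^{j+1}$. The value of $Z$
on such a singular link is its chord diagram plus terms of higher degree. Hence
the graded map of $Z$ is inverse to this surjection. The argument for singular
braids is the same.
\end{pf}

In view of (\ref{WZ}), we need to realize all $R$-valued weight systems.

\begin{propo}\label{weights}
Let $W:\End_\cA(I)\to R$ be a homomorphism of $\Bbbk$-algebras which takes
diagrams of degree $j$ into $\e^jR$. Then $W$ is the restriction of $W_X$ for an
object $X$ of a symmetric structural deformation with an infinitesimal braiding
divisible by $\e$. For finite $n$ the base category can be taken hom-finite.
\end{propo}

\begin{pf}
By a {\em piece} of a chord diagram we mean a connected component of the union
of the $1$-manifold and the chords. The map $W$ is determined by its value
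$\delta$ on the bare circle and its values $W(D)=\sum_{k\ge j}w_k(D)\e^k$ on
closed pieces $D$ with $j\ge1$ chords. We put $w_k=0$ for $k>n$.

Consider diagrams over $K$ whose chords are colored by positive integers
$i\le n$, modulo the four-term relations for all colorings of the two chords
involved. Chords of color $i$ define an infinitesimal braiding $t^{(i)}$. To a
colored closed piece $D$ with $j$ chords, $1\le j\le n$, assign the scalar
\[ \begin{cases}
 w_j(D) & \text{if every chord has color $1$,}\\
 w_{j+i-1}(D)/j & \text{if one chord has color $i>1$ and the rest have color $1$.}
\end{cases} \]
Assign $0$ to every other closed piece, including the bare circle. Our hypothesis
on $K$ permits the division by $j$. A four-term relation takes place within one
piece and preserves its multiset of colors, so these scalars respect the
relations. Replacing closed pieces by their scalars thus gives a base category.
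If $n$ is finite, we also set to zero all diagrams having a piece with more than
$n$ chords. These span a tensor ideal, and this is consistent with the scalars
assigned. Call the result $\cC$. For finite $n$ it is hom-finite, since each
remaining piece meets the boundary and has at most $n$ chords.

On the trivial deformation $\cC_R$ take the infinitesimal braiding
$t=\sum_i\e^it^{(i)}$. It gives an uncolored closed piece $D$ with $1\le j\le n$
chords the value
\[ \e^jw_j(D)+\sum_{i>1}j\,\e^{j+i-1}\,w_{j+i-1}(D)/j=W(D), \]
and larger pieces the value $0=W(D)$. Let $\cS$ and $Y$ be given by Proposition
\ref{dimension} for $\delta$. On $\cS\boxtimes\cC_R$ let $t$ act through the
second factor, and put $X=(Y\boxtimes I)\oplus(I\boxtimes{+})$. Then $X$ has
dimension $\delta$. In a closed piece with chords every circle meets a chord, so
the first summand of $X$ contributes nothing, and the value is $W(D)$.
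\end{pf}

\section{Two Obstructions}

The first obstruction uses only the fact that, when composition is undeformed,
maps can be differentiated with respect to $\e$. We apply this to a combination
of braids which is close to having order $p$. The cyclic group of order $p$ plays
a similar role in the non-formality of the little disks operad mod $p$
(cf.\ \cite{CH}).

Let $p$ be an odd prime and $c\in S_p$ a $p$-cycle. Apply Lemma \ref{Ziso} in
order $p-2$, with $m=p$, and lift $Z^{-1}(c)$ to $z\in\ZZ_{(p)}[B_p]$. We may take
$z$ to be a combination of braids with permutation $c$. Its coefficients sum to
$1$, and
\begin{equation}\label{zp}
z^p-1\in\mathfrak a^{p-1}.
\end{equation}
Let $\kappa_p$ be the closure of $z^{p+1}-z$, with the blackboard framing. It is
a $\ZZ_{(p)}$-linear combination of knots, and it lies in $F^{p-1}$.

\begin{propo}\label{derivative}
Let $K$ have characteristic $p>0$, and let $V_X=\sum v_k\e^k$ come from a
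structural deformation of order $n\ge p-1$. If $p$ is odd, then
$v_{p-1}(\kappa_p)=0$. If $p=2$, then $v_1$ takes the same value on the Hopf link
and on the two-component unlink, both with zero framings.
\end{propo}

\begin{pf}
Reduce mod $\e^p$. The endomorphism algebra of $X^{\otimes p}$ is then
$E[\e]/(\e^p)$, where $E=\End_\cC(X^{\otimes p})$. Extend the trace $\tr:E\to K$
of $\cC$ coefficientwise. The extension satisfies $\tr(fg)=\tr(gf)$ and commutes
with the derivation $\partial=\e\,d/d\e$. It agrees mod $\e$ with the trace of
the deformed category, which computes $V_X$ on closures of braids.

Let $p$ be odd and let $\zeta$ be the image of $z$. By (\ref{zp}),
$\zeta^p-1$ is divisible by $\e^{p-1}$. So $\zeta^{p+1}-\zeta=\e^{p-1}\omega$
with $\omega\in E$, and $v_{p-1}(\kappa_p)=\tr\omega$. Now
\[ (p-1)\e^{p-1}\tr\omega=\partial\tr(\zeta^{p+1}-\zeta)
 =\tr\bigl(((p+1)\zeta^p-1)\,\partial\zeta\bigr)
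 =\tr\bigl((\zeta^p-1)\,\partial\zeta\bigr). \]
The last term is $0$, since $\partial\zeta$ is divisible by $\e$. Hence
$\tr\omega=0$.

For $p=2$ write $\sigma_{X,X}^2=1+\e\omega$. The two values of $v_1$ differ by
$\tr\omega$, and
$\e\tr\omega=\partial\tr(\sigma^2)=2\tr(\sigma\,\partial\sigma)=0$.
\end{pf}

We must show that $\kappa_p$ is not already killed by all invariants of type
$\le p-1$ mod $p$. Let $\nabla=\sum a_jx^j$ be the Conway polynomial. By the
skein relation, $a_j$ is an integer-valued invariant of type $\le j$.

\begin{propo}\label{conway}
For every odd prime $p$, $a_{p-1}(\kappa_p)\equiv1\pmod p$.
\end{propo}

\begin{pf}
Let $\mathcal H$ be the Hecke algebra
$\QQ[[x]][B_p]/(\sigma_i-\sigma_i^{-1}-x)$. It is free of finite rank over
$\QQ[[x]]$ and reduces to $\QQ[S_p]$ mod $x$. The Conway polynomial of the
closure is a linear map $\nabla:\mathcal H\to\QQ[[x]]$. Write $x=q-q^{-1}$ with
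$q\in1+x\QQ[[x]]$, and put $[p]=(q^p-q^{-p})/x$. Burau's formula for the
Alexander polynomial, expanded in exterior powers, reads (see \cite{Jones})
\[ [p]\,\nabla(h)=\sum_{i=0}^{p-1}(-1)^i\chi_i(h). \]
Here $\chi_i$ is the character of the hook representation of $\mathcal H$ which
reduces mod $x$ to the $i^{th}$ exterior power of the $(p-1)$-dimensional
reflection representation of $S_p$.

In $\mathcal H$ we have $z\equiv c$ mod $x$, and $z^p\equiv1$ mod $x^{p-1}$ by
(\ref{zp}). Define $z_0=z\,(z^p)^{-1/p}$ by the binomial series. Then $z_0^p=1$,
$z_0\equiv c$ mod $x$, and, since $2(p-1)\ge p$,
\begin{equation}\label{z0}
z_0\equiv z-\tfrac1p(z^{p+1}-z)\pmod{x^p}.
\end{equation}
The series $\chi_i(z_0)\in\QQ[[x]]$ is a sum of roots of unity, and so is
constant. It therefore equals the value $(-1)^i$ of the hook character of $S_p$
at $c$. Thus $\nabla(z_0)=p/[p]$.

As $p$ is odd, $[p]$ lies in $\ZZ[x]$. It has constant term $p$ and is congruent
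to $x^{p-1}$ mod $p$. Write $[p]=x^{p-1}+pg$, with $g\in\ZZ[x]$ and $g(0)=1$.
Then $p/[p]\equiv g^{-1}-x^{p-1}/p$ mod $x^p$. Applying $\nabla$ to (\ref{z0})
and comparing coefficients of $x^{p-1}$ gives
\[ a_{p-1}(z)-\tfrac1p\,a_{p-1}(\kappa_p)\in-\tfrac1p+\ZZ . \]
Since $a_{p-1}(z)\in\ZZ_{(p)}$, the result follows.
\end{pf}

The second obstruction concerns characteristic $0$. We may then describe $\cA$ by
Jacobi diagrams modulo the STU relation, each component of the unitrivalent graph
being attached to the $1$-manifold. The AS and IHX relations hold, and
symmetrization identifies unitrivalent graphs modulo AS and IHX with diagrams on
a circle \cite{BN,CDM}.

We need the following results of Vogel \cite{Vog}; they are summarized in
\cite[Section 1.1]{PM}, where Patureau-Mirand puts them to a related use. A
commutative graded algebra $\Lambda$ acts on the span, modulo AS and IHX, of the
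connected unitrivalent graphs with given legs and at least one trivalent vertex.
It acts by insertion at any trivalent vertex. The module of graphs without legs
is free on the theta graph $\Theta$. Inserting a bubble in an edge is
multiplication by $2t_0$ for a certain $t_0\in\Lambda$. Finally, there is a
nonzero $r\in\Lambda$ of degree $15$ with $t_0r=0$.

Let $\beta$ be the bubble with two legs, put $\Gamma=r\beta$, and let $\Omega$ be
obtained by attaching both legs of $\Gamma$ to one circle. This is Vogel's element
of degree $17$. It is nonzero, because it is the symmetrization of $\Gamma$, and
joining the legs of $\Gamma$ gives $r\Theta\ne0$.

\begin{lemma}\label{nilpotent}
In $\cA$, the element $\Omega$ is the trace of an endomorphism of square zero.
\end{lemma}

\begin{pf}
Let $b\in\End(+-)$ consist of a cap and a cup joined by $\Gamma$. Its trace is
$\Omega$. In $b^2$ the cap and cup are joined by a chain $\Gamma O\Gamma$, where
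$O$ is a circle of the $1$-manifold carrying two legs. By STU, attaching an edge
to one leg of $O$ has the same effect as attaching it to the other; this is the
diagrammatic form of $\tr([x,y]w)=\tr(x[y,w])$. So $O$ can be slid through a
trivalent vertex. In each graph occurring in $\Gamma$, slide it along a path from
one leg to the other. This gives $\Gamma O\Gamma=O\Gamma\Gamma$. But
$\Gamma\Gamma=r^2(\beta\beta)=2t_0r^2\beta=0$.
\end{pf}

\begin{propo}\label{abelian}
Let $K$ have characteristic $0$, and let $V_X=\sum v_k\e^k$ come from a flat
deformation of order $n\ge17$ of an abelian base category $\cC$. Then the weight
system of $v_{17}$ vanishes on $\Omega$.
\end{propo}

\begin{pf}
By flatness, $\sigma_{B,A}\sigma_{A,B}\equiv1+\e t_{A,B}$ mod $\e^2$ for a unique
map $t_{A,B}$ of $\cC$. Naturality of $\sigma$ and the hexagons show that $t$ is an
infinitesimal braiding on $\cC$. Let $W_X:\cA\to\cC$ be the resulting functor. As
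$\sigma-\sigma^{-1}\equiv\e\tau t$ mod $\e^2$, the weight system of $v_j$ is the
restriction of $W_X$ to closed diagrams of degree $j$. By Lemma \ref{nilpotent},
$W_X(\Omega)$ is the trace of a map $f$ with $f^2=0$. In a rigid abelian
symmetric category, traces are additive on short exact sequences
\cite[Section 3]{Del}. Since $f$ induces zero on its kernel and on the quotient by
its kernel, its trace is $0$.
\end{pf}

\section{The Vassiliev Invariants Arising from Deformations}

We can now state the main theorem. Recall that the order may be infinite.

\begin{thm}\label{main}
Let $K$ be a field and $0\le n\le\infty$. The following are equivalent.
\begin{enumerate}
\item The invariants $V_X$ of objects in structural deformations of order $n$ of
base categories over $K$ are exactly the admissible $R$-valued invariants.
\item $K$ has characteristic $0$, or characteristic $p\ge n+2$.
\end{enumerate}
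When these hold and $n$ is finite, every admissible invariant is realized with a
hom-finite base category.
\end{thm}

Its two companions are the following.

\begin{thm}\label{flat}
For every field $K$ and every $0\le n\le\infty$, an $R$-valued link invariant is
$V_X$ for an object of a flat deformation if and only if it is admissible. For
finite $n$, the base category can be taken hom-finite, and the deformation can at
the same time be taken to extend to infinite order.
\end{thm}

\begin{thm}\label{notabelian}
If $K$ has characteristic $0$ and $17\le n\le\infty$, there is an admissible
invariant which does not arise from any flat deformation of an abelian base
category.
\end{thm}

We prove Theorem \ref{flat} first. The proof combines the cumulant lemmas with
two known devices. One is division of crossing differences by $\e$, as in Baez's
Vassiliev algebra \cite{Baez}. The other is the universal construction of a
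category from a multiplicative invariant \cite{BHMV,KOK}.
\medskip

\begin{pf}[proof of Theorem \ref{flat}]
Necessity is Yetter's argument. In a flat deformation $\sigma-\sigma^{-1}$ and
$\theta-1$ are divisible by $\e$, so $V_X(F^j)\subset\e^jR$, and $V_X$ is
multiplicative because it comes from a monoidal functor.

Let $V$ be admissible. If $n$ is finite, regard its cumulant
$u_0+\dots+u_n\e^n$ as having values in $K[\e]$. By Lemma \ref{cumulant}, the
exponential of this cumulant is an admissible invariant of infinite order which
reduces to $V$. Replace $V$ by it. In all cases $V$ now has values in
$\mathcal O=K[[\e]]$.

Linearize $\FT$ over the field $K((\e))$. Call $f:a\to b$ negligible if
$V(f\cdot g)=0$ for all $g:b\to a$. The negligible maps form a tensor ideal,
since any closed expression containing $f$ once can be written as $f\cdot g$. Let
$\mathcal Q$ be the quotient, a tortile category. As $V$ is multiplicative, it
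identifies $\End_{\mathcal Q}(I)$ with $K((\e))$. Let $\cD$ have the same objects,
and put
\[ \Hom_\cD(a,b)=\text{the image of }\sum_{j\ge0}\e^{-j}\,\mathcal O\,F^j
 \text{ in }\Hom_{\mathcal Q}(a,b). \]
These modules contain the tangles and are closed under composition and tensor
product. So $\cD$ is an $\mathcal O$-linear tortile category. Since
$V(F^j)\subset\e^j\mathcal O$ and $V(\emptyset)=1$, we have
$\End_\cD(I)=\mathcal O$. The invariant of the object $+$ is $V$.

The maps $\sigma_{b,a}\sigma_{a,b}-1$ and $\theta_a-1$ lie in $F^1$, and so are
divisible by $\e$ in $\cD$. Thus $\cC=\cD/\e\cD$ is a base category. Each
hom-module $N$ of $\cD$ is torsion-free, being contained in a $K((\e))$-vector
space. A lift of a basis of $N/\e N$ is therefore a basis of $N/\e^mN$ over
$\mathcal O/(\e^m)$ for every $m$. Hence the $\e$-adic completion of $\cD$ is a
flat deformation of $\cC$ of infinite order. For finite $n$, its reduction mod
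$\e^{n+1}$ realizes the original invariant.

Finally let $n$ be finite. By Lemma \ref{rank} the hom-spaces of $\mathcal Q$ are
finite dimensional. Choose tangles $T_1,\dots,T_s$ spanning
$\Hom_{\mathcal Q}(b,a)$. Then $f\mapsto(V(f\cdot T_i))_i$ embeds $\Hom_\cD(a,b)$
in $\mathcal O^s$. So this module is free of finite rank, and $\cC$ is
hom-finite.
\end{pf}

For the other two theorems we note a special case of Lemma \ref{cumulant}. Let
$v_k$ be invariants of knots, of type $\le k$ for each $k$. Put $u=\sum v_k\e^k$
on knots and $u=0$ on links with several components. Then $\exp u$ is admissible
and agrees with $u$ on knots. We call it the {\em product extension} of
$\sum v_k\e^k$.
\medskip

\begin{pf}[proof of Theorem \ref{main}]
Every $V_X$ is admissible, by \cite{Y} or Theorem \ref{flat}. For $n=0$ condition
2 always holds, and flat deformations are structural, so Theorem \ref{flat}
applies. Let $n\ge1$.

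Assume 2, and let $V$ be admissible. By Lemma \ref{Ziso}, applied at each finite
order if $n=\infty$, we have $V=W\circ Z$ for an algebra homomorphism $W$ which
takes diagrams of degree $j$ into $\e^jR$. Proposition \ref{weights} gives a
symmetric structural deformation $\cS$, with an infinitesimal braiding divisible
by $\e$, and an object $X$ with $W_X=W$ on closed diagrams. The category
$\cS^\Phi$ has the same composition, tensor product and reduction mod $\e$ as
$\cS$. It is thus a structural deformation, with hom-finite base if $n$ is finite.
By (\ref{WZ}), $V_X=V$.

Now suppose that 2 fails, so that $K$ has characteristic $p>0$ and $n\ge p-1$. If
$p$ is odd, take the product extension of $a_{p-1}\e^{p-1}$. It is admissible,
and by Propositions \ref{derivative} and \ref{conway} it arises from no structural
deformation. If $p=2$, let $u$ be $\e$ times the linking number on two-component
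links, and $0$ on all other links. Then $\exp u$ is admissible by Lemma
\ref{cumulant}. Its coefficient of $\e$ distinguishes the Hopf link from the
unlink, which Proposition \ref{derivative} forbids.
\end{pf}

\begin{pf}[proof of Theorem \ref{notabelian}]
Choose a linear form $w$ on chord diagrams of degree $17$ on a circle with
$w(\Omega)=1$. Composing it with the part of $Z$ of degree $17$ gives a knot
invariant $v$ of type $17$ with weight system $w$. The product extension of
$v\e^{17}$ is admissible, and Proposition \ref{abelian} excludes it.
\end{pf}

\section{Questions Answered and Questions Raised}

Section 6 of \cite{Y} poses the converse problem in three forms: for knots, for
links of $m$ components, and for all links. In each, one is given an invariant $v$
of type $\le n$ and asks whether it is the coefficient of $\e^n$ in some $V_X$.
Theorems \ref{main} and \ref{flat} and Lemma \ref{cumulant} give the following
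answer.

\begin{cor}
Let $n$ be finite. Consider either structural deformations in characteristic $0$
or $p\ge n+2$, or flat deformations over any field.
\begin{enumerate}
\item Every knot invariant of type $\le n$ is the restriction to knots of the
coefficient of $\e^n$ in some $V_X$. The restrictions of the lower coefficients
$v_k$ may be any prescribed knot invariants of type $\le k$.
\item An invariant of all links, or of $m$-component links, is such a coefficient
if and only if it has the form
\[ L\longmapsto\sum_{\{B_1,\dots,B_r\}}\ \sum_{k_1+\dots+k_r=n}
 u_{k_1}(L_{B_1})\cdots u_{k_r}(L_{B_r}), \]
where the first sum is over partitions of the set of components, and each $u_k$
has type $\le k$ and vanishes on split links. In particular every invariant of
nonempty links which has type $\le n$ and vanishes on split links is such a
coefficient.
\end{enumerate}
\end{cor}

So in these cases the product formula of \cite[Theorem 6.1]{Y}, imposed in every
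order up to $n$ along with the bounds on type, is the only constraint. For
structural deformations in odd characteristic $p$, statement 1 fails at $n=p-1$
whatever the lower coefficients are. The smallest example is the Casson invariant
$a_2$ mod $3$.

We have not described the set of realizable invariants in the cases where it is
smaller than the admissible set. The following questions remain.

\begin{enumerate}
\item In characteristic $p$, which admissible invariants of order $n\ge p-1$
arise from structural deformations?
\item Proposition \ref{derivative} concerns the coefficient of $\e^{p-1}$. Can
$a_{p-1}$ mod $p$ occur as the coefficient of a higher power of $\e$ in a
structural deformation?
\item In characteristic $0$, what is the least order at which abelian base
categories fail to realize all admissible invariants? Theorem \ref{notabelian}
shows that it is at most $17$.
\end{enumerate}

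\end{document}
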